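\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title{A short proof of the cover time formula\\ for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cover time $C_G$ of a connected $n$-vertex graph $G$ of minimum degree at least $\theta n$, for fixed $\theta>0$.\\
(a) Cooper, Frieze and Pegden proved that, for large conductance, $C_G$ is asymptotic to the root of $\sum_v e^{-\pi_vt}=1$, where $\pi$ is the stationary distribution. We give a short proof, which applies whenever the conductance is much larger than $1/(n\log n)$. This order is best possible.\\
(b) It follows that the same formula holds whenever the mixing time is $o(n\log n)$.\\
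(c) With no further assumption on $G$, the method gives a deterministic polynomial time $(1+o(1))$-approximation of $C_G$. This improves their factor of $2+o(1)$.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a connected simple graph with $n$ vertices and $m$ edges. A simple random walk on $G$ repeatedly steps to a uniformly random neighbour of its position. Write $C_u$ for the expected number of steps that the walk from $u$ needs to see all of $V$. The {\em cover time} is $C_G=\max_u C_u$. Aleliunas, Karp, Lipton, Lov\'asz and Rackoff \cite{AKLLR} showed that $C_G=O(mn)$, and Feige \cite{Feige} showed that $C_G\geq(1-o(1))n\log n$.

The cover time is easy to estimate by simulation, but computing it exactly is \#P-hard, as Aghazadeh \cite{Agh} has recently shown. For deterministic approximation in polynomial time, the bounds of Matthews \cite{Matt} lose a factor $O(\log n)$, those of Kahn, Kim, Lov\'asz and Vu \cite{KKLV} lose $O((\log\log n)^2)$, and those of Ding, Lee and Peres \cite{DLP} lose a constant.

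Cooper, Frieze and Pegden \cite{CFP} found an asymptotic formula for dense graphs of large conductance. Their proof bounds the mixing time by Cheeger's inequality, establishes a version of the First Visit Lemma by complex analysis, and applies that lemma both to $G$ and to the graphs obtained by identifying two vertices. Manzo, Quattropani and Scoppola \cite{MQS} later gave a probabilistic proof of the First Visit Lemma, which offers an alternative for the second of these steps. The proof below needs none of the three. It compares the cover time directly with a maximum of independent exponential variables, and its only estimate for the walk is the variance of a sum of independent terms.

{\bf Notation:} Throughout, $\theta>0$ is fixed and $\cG(n,\theta)$ is the class of connected $n$-vertex graphs of minimum degree at least $\theta n$. Asymptotic statements refer to a sequence of such graphs with $n\to\infty$. They are uniform in the vertices involved, and implied constants may depend on $\theta$. We write $A\approx B$ if $A/B\to1$, and $A\gg B$ if $A/B\to\infty$. Also $x_+=\max\{x,0\}$.

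Let $d_v$ be the degree of $v$. For $S\subseteq V$ put $d(S)=\sum_{v\in S}d_v$ and $\ol S=V\setminus S$, and let $e(S,\ol S)$ count the edges between $S$ and $\ol S$. As in \cite{CFP}, the {\em conductance} is
\[
\Phi=\Phi(G)=\min_{\emptyset\neq S\subsetneq V}\frac{e(S,\ol S)\,d(V)}{d(S)\,d(\ol S)}.
\]
The stationary distribution $\pi_v=d_v/2m$ of a graph in $\cG(n,\theta)$ satisfies
\begin{equation}\label{pi}
\frac{\theta}{n}\leq\pi_v\leq\frac1{\theta n}.
\end{equation}
For nonempty $W\subseteq V$, define $t_W\geq0$ by
\begin{equation}\label{tW}
\sum_{v\in W}e^{-\pi_vt_W}=1,\qquad\text{and put }t^*=t_V.
\end{equation}
By \eqref{pi},
\begin{equation}\label{size}
\theta n\log|W|\leq t_W\leq\theta^{-1}n\log n.
\end{equation}

\begin{theorem}\label{th1}
Suppose that $G\in\cG(n,\theta)$ and $\Phi\gg1/(n\log n)$. Then $C_u\approx t^*$ for every $u\in V$. In particular, $C_G\approx t^*$.
\end{theorem}

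Theorem 1 of \cite{CFP} assumes $\Phi\geq n^{-\theta\psi}$, where $\psi=\log^{-2/3}n$. It asserts that for each $\epsilon>0$ we have $(1-\epsilon)t^*\leq C_G\leq(1+\epsilon)t^*$ once $n\geq n_\epsilon$. This follows from Theorem \ref{th1}: since $n^{-\theta\psi}\geq e^{-\log^{1/3}n}\gg1/(n\log n)$, there can be no infinite sequence of counterexamples.

\begin{Remark}
The condition $\Phi=\Omega(1/(n\log n))$ would not suffice. Join two cliques of order $n/2$ by a matching of $k=\lfloor n/(8\log n)\rfloor$ edges. Then $\Phi\geq k/n^2$ and $t^*\approx n\log n$. The effective resistance between the cliques is at least $1/k$, so \eqref{facts} below gives $C_G\geq m/k\approx2n\log n$.
\end{Remark}

The idea of the proof is to give each vertex a clock, which runs while the walk is at one of its neighbours. The readings at which the vertices are first entered are exactly independent exponential variables. In a dense graph each reading is an average of $\Omega(n)$ local times, so a single sum controls the errors of all the clocks at once. No tail bound for an individual clock is needed.

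The clocks are not new. They are an instance of the classical random time change of Poisson processes \cite[Chapter 6]{EK}, and a continuous time form of the soft local times of Popov and Teixeira \cite{PT}. The latter were applied to cover times by Comets, Gallesco, Popov and Vachkovskaia \cite{CGPV}. Dubroff and Kahn \cite{DK}, following Aldous, use related martingales. Cutting the walk into excursions from one vertex, and controlling local times by resistances, is also standard; see \cite{KKLV,DLP}. Theorem \ref{th1} is proved in Sections \ref{clock} and \ref{proof1}.

The remaining sections treat the other two results of \cite{CFP}. Let $T_{mix}$ be the time that the lazy walk needs, from the worst start, to come within total variation distance $1/4$ of $\pi$.

\begin{theorem}\label{th2}
Suppose that $G\in\cG(n,\theta)$. A deterministic polynomial time algorithm splits $V$ into $s=O(1)$ sets $V_1,\ldots,V_s$ such that each $G[V_i]$ has minimum degree at least $\theta n/2$ and satisfies the conductance hypothesis of Theorem \ref{th1}. Let $C_i$ be the cover time of $G[V_i]$. If $T_{mix}=o(n\log n)$, then
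\[
C_G\approx t^*\approx\max_i\frac{C_i}{\pi(V_i)}.
\]
\end{theorem}

The maximum here always has order $n\log n$, so the hypothesis on $T_{mix}$ follows from that of \cite[Theorem 2]{CFP}, where a stricter notion of mixing is used. Our parts satisfy a weaker conductance bound than theirs. This does not affect the estimate, as Remark \ref{any} explains.

\begin{theorem}\label{th3}
Given $G\in\cG(n,\theta)$, a deterministic polynomial time algorithm computes a number $\widehat C$ with $C_G\approx\widehat C$.
\end{theorem}

Theorem 3 of \cite{CFP} gives the factor $2+o(1)$. From that paper we take the plan of partitioning $G$ and recording how long the walk has spent in each part. The factor $2$ disappears because Lemma \ref{main} below compares the cover time of a part with a simpler stopping time in mean, and not only in probability.

\section{Clock Lemma}\label{clock}
We run the walk in continuous time, letting it wait an exponential time of mean one before each step. The waiting times are independent of the sequence of vertices visited, so expected hitting and cover times are unchanged. We write $\Pr_r$ and $\E_r$ for the walk started at $r$.

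Let $\kappa(u,v)$ be the {\em commute time}, the expected time to go from $u$ to $v$ and back. Let $R(u,v)$ be the effective resistance when every edge has unit resistance. We use three textbook facts \cite[Chapters 9 and 10]{LPW}. For $u\neq v$,
\begin{equation}\label{facts}
\kappa(u,v)=2mR(u,v),\qquad
\Pr_u(\text{reach $v$ before returning to $u$})=\frac1{\pi_u\kappa(u,v)},
\end{equation}
and $R(u,v)\leq\sum_ef(e)^2$ for every unit flow $f$ from $u$ to $v$ (Thomson's principle).

Define the {\em local time} at $u$ and the {\em clock reading} at $v$ by
\[
\ell_u(t)=\frac{\text{time spent at $u$ during }[0,t]}{\pi_u},\qquad
a_v(t)=\frac1{d_v}\sum_{u:\,uv\in E}\ell_u(t).
\]

\begin{lemma}[Clock Lemma]\label{clocks}
The walk from $r$ can be constructed together with independent exponential variables $Y_v$ of rate $\pi_v$, $v\in V$, so that for all $v\neq r$ and $t\geq0$,
\[
v\text{ has been visited by time }t\quad\Longleftrightarrow\quad a_v(t)\geq Y_v.
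\]
\end{lemma}
\begin{proof}
Give each vertex $v$ a clock set to zero, and an independent Poisson process of {\em alarms} on $(0,\infty)$ with rate $\pi_v$. Place a particle at $r$. While the particle is at $u$, the clock of each neighbour $v$ of $u$ runs at speed $1/(\pi_ud_v)$, and all other clocks stand still. When the clock of $v$ reaches one of its alarms, the particle jumps to $v$.

By lack of memory and induction, after each jump the distances from the clocks to their next alarms are, given the past, independent exponentials with rates $\pi_v$. So the particle jumps from $u$ to each neighbour $v$ at rate $\pi_v/(\pi_ud_v)=1/d_u$, and it performs the random walk. At time $t$ the clock of $v$ reads $a_v(t)$. Let $Y_v$ be its first alarm.
\end{proof}

We next show that the clocks nearly agree. For $W\subseteq V$, let $\kappa(W)$ be the largest commute time in $G$ between two vertices of $W$. Let $\partial W$ be the set of vertices outside $W$ with a neighbour in $W$. Theorem \ref{th1} uses only $W=V$, for which $\partial W=\emptyset$. For the walk from $r$, let $\sigma_N$ be the time of the $N$th return to $r$.

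\begin{lemma}\label{agree}
Let $G\in\cG(n,\theta)$, let $r\in W\subseteq V$ with $|W|\geq2$, and put $t=N/\pi_r$ for an integer $N\geq1$. Then $\E_r\sigma_N=t$ and
\[
\E_r\max_{v\in W}|a_v(\sigma_N)-t|\leq\frac1\theta\left(\sqrt{2t\kappa(W)}+\frac{2t|\partial W|}{n}\right).
\]
\end{lemma}
\begin{proof}
The returns to $r$ cut the walk into independent, identically distributed excursions. Let $Z_u$ be the increase of $\ell_u$ during one of them, and suppose first that $u\neq r$. By \eqref{facts}, the excursion reaches $u$ with probability $1/(\pi_r\kappa(r,u))$. If it does, its number of visits to $u$ is geometric with mean $\pi_u\kappa(r,u)$, and so $Z_u$ is exponential with mean $\kappa(r,u)$. Hence
\[
\E_rZ_u=1/\pi_r,\qquad \E_rZ_u^2=2\kappa(r,u)/\pi_r.
\]
The variable $Z_r$ is exponential with mean $1/\pi_r$, and $1/\pi_r\leq\kappa(W)$ by \eqref{facts}. Adding $N$ excursions, we see that $\ell_u(\sigma_N)$ has mean $t$ for every $u\in V$, and variance at most $2t\kappa(W)$ for $u\in W$. In particular $\sigma_N=\sum_u\pi_u\ell_u(\sigma_N)$ has mean $t$.

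Every $v\in W$ has at least $\theta n$ neighbours, all in $W\cup\partial W$. Therefore
\[
\max_{v\in W}|a_v(\sigma_N)-t|\leq\frac1{\theta n}\sum_{u\in W\cup\partial W}|\ell_u(\sigma_N)-t|.
\]
A term of the sum has mean at most $\sqrt{2t\kappa(W)}$ if $u\in W$, and at most $2t$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{proof1}
We first bound the commute times. The distance bound in the next proof is classical; see \cite{EPPT}.

\begin{lemma}\label{paths}
Let $W\subseteq V$ and $k>0$. Suppose that deleting fewer than $k$ edges from $G[W]$ always leaves a connected graph of minimum degree at least $\theta n/2$. Then $\kappa(W)\leq36n^2/(\theta^2k)$.
\end{lemma}
\begin{proof}
Put $L=6/\theta$. Given distinct $u,v\in W$, take a maximal family of edge-disjoint $u$--$v$ paths in $G[W]$ of length at most $L$. Say it has $p$ members. If $pL<k$, delete their edges and take a shortest $u$--$v$ path $x_0x_1x_2\ldots$ in what remains. There the vertices $x_0,x_3,x_6,\ldots$ have disjoint neighbourhoods of size at least $\theta n/2$, so there are at most $2/\theta$ of them. The new path thus has length less than $L$, contrary to maximality.

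Hence $p\geq k/L$. Sending flow $1/p$ along each path gives $R(u,v)\leq L/p\leq L^2/k$. Now use \eqref{facts} and $2m\leq n^2$.
\end{proof}

Lemma \ref{paths} applies to $W=V$ with $k=\min\{\theta n/2,\ \theta^2\Phi n^2/4\}$. Indeed, after fewer than $k$ deletions all degrees are at least $\theta n/2$, so every component has at least $\theta n/2$ vertices. If $S\neq V$ were a component, then $d(S)$ and $d(\ol S)$ would both be at least $\theta^2n^2/2$, and the number of deleted edges would be at least
\[
e(S,\ol S)\geq\Phi\,\frac{d(S)d(\ol S)}{d(V)}\geq\frac{\theta^2\Phi n^2}{4}\geq k.
\]
So under the hypothesis of Theorem \ref{th1},
\begin{equation}\label{kappa}
\kappa(V)=O(n+1/\Phi)=o(n\log n).
\end{equation}

Let $\tau_W$ be the first time at which the walk has visited all of $W$. By \eqref{size} and \eqref{kappa}, Theorem \ref{th1} is the case $W=V$ of the following lemma.

\begin{lemma}\label{main}
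Let $G\in\cG(n,\theta)$. Suppose that $W\subseteq V$ satisfies
\[
|W|\geq\theta n/2,\qquad\kappa(W)=o(n\log n),\qquad|\partial W|=o(n).
\]
If $r\in W$ and $N=\pi_rt_W+O(1)$ is an integer, then
\[
\E_r|\tau_W-\sigma_N|=o(n\log n),\qquad\text{and hence}\qquad\E_r\tau_W=t_W+o(n\log n).
\]
\end{lemma}

To prove the lemma, fix $0<\epsilon<\theta/3$ and put $\Delta=\epsilon n\log n$. Let
\[
N^-=\lfloor\pi_r(t_W-2\Delta)\rfloor,\quad N^+=\lceil\pi_r(t_W+2\Delta)\rceil,\quad
t^\pm=N^\pm/\pi_r,\quad\sigma^\pm=\sigma_{N^\pm}.
\]
By \eqref{pi} and \eqref{size}, $t^\pm=O(n\log n)$, and $1\leq N^-\leq N\leq N^+$ for large $n$. Lemma \ref{agree} and Markov's inequality show that, with probability $1-o(1)$, every $a_v(\sigma^\pm)$ with $v\in W$ is within $\Delta$ of $t^\pm$. In that case
\begin{equation}\label{good}
a_v(\sigma^-)\leq t_W-\Delta\quad\text{and}\quad a_v(\sigma^+)\geq t_W+\Delta\qquad\text{for all }v\in W.
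\end{equation}
We compare these readings with $Y=\max_{v\in W\setminus\{r\}}Y_v$.

\subsection{Upper bound}
By \eqref{pi} and \eqref{tW},
\[
\Pr_r(Y>t_W+\Delta)\leq\sum_{v\in W}e^{-\pi_v(t_W+\Delta)}\leq n^{-\theta\epsilon}.
\]
Together with \eqref{good} and Lemma \ref{clocks}, this gives $\delta:=\Pr_r(\tau_W>\sigma^+)=o(1)$.

At time $\sigma^+$ the walk is back at $r$. If it has not yet covered $W$, it does so in expected further time at most $\E_r\tau_W$, which is finite. So $\E_r(\tau_W-\sigma^+)_+\leq\delta\,\E_r\tau_W$. It follows that $\E_r\tau_W\leq t^+/(1-\delta)$, and then that
\begin{equation}\label{upper}
\E_r(\tau_W-\sigma^+)_+=o(n\log n).
\end{equation}

\subsection{Lower bound}
Since the $Y_v$ are independent, \eqref{pi} and \eqref{tW} give
\[
\Pr_r(Y\leq t_W-\Delta)=\prod_{v\in W\setminus\{r\}}\left(1-e^{-\pi_v(t_W-\Delta)}\right)\leq\exp\left(1-n^{\theta\epsilon}\right).
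\]
Together with \eqref{good} and Lemma \ref{clocks}, this gives $\Pr_r(\tau_W\leq\sigma^-)=o(1)$.

At time $\tau_W$ the walk is in $W$. From there it reaches $r$ and completes $N^-$ excursions in expected time at most $\kappa(W)+t^-$. By the strong Markov property,
\begin{equation}\label{lower}
\E_r(\sigma^--\tau_W)_+\leq\Pr_r(\tau_W\leq\sigma^-)\,(\kappa(W)+t^-)=o(n\log n).
\end{equation}

Finally, $\sigma^-\leq\sigma_N\leq\sigma^+$, so
\[
|\tau_W-\sigma_N|\leq(\tau_W-\sigma^+)_++(\sigma^--\tau_W)_++(\sigma^+-\sigma^-).
\]
The last term has mean $t^+-t^-=4\Delta+O(n)$. By \eqref{upper} and \eqref{lower}, we get $\E_r|\tau_W-\sigma_N|\leq(4\epsilon+o(1))n\log n$. Since $\epsilon$ can be taken arbitrarily small and $\E_r\sigma_N=t_W+O(n)$, this proves Lemma \ref{main} and Theorem \ref{th1}.\qed

\section{Partitioning along small cuts}\label{partition}
Let $G\in\cG(n,\theta)$ be arbitrary, with $n$ large. Decompositions of dense graphs into a bounded number of well connected pieces appear in \cite{BFKM,CFP,ANS}. Here edge connectivity is all that we need.

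Put $k=\lceil n/\sqrt{\log n}\rceil$ and begin with the single part $V$. As long as some part induces a subgraph having a cut with fewer than $k$ edges, split the part along that cut. Such a cut can be found by a deterministic polynomial time minimum cut algorithm.

After $j$ splits, at most $jk$ edges join different parts. If $j\leq\lceil2/\theta\rceil$, then $jk=o(n)$. Every vertex then has at least $\theta n/2$ neighbours in its own part, so each of the $j+1$ parts has more than $\theta n/2$ vertices. This is impossible for $j=\lceil2/\theta\rceil$. The process therefore stops with parts $V_1,\ldots,V_s$, where $s<2/\theta$.

Each $G[V_i]$ is $k$-edge-connected, and only $o(n)$ edges leave $V_i$. So Lemma \ref{paths} applies, and
\begin{equation}\label{parts}
|V_i|\geq\theta n/2,\qquad\kappa(V_i)=O(n\sqrt{\log n}),\qquad|\partial V_i|=o(n).
\end{equation}
Thus every part satisfies the hypotheses of Lemma \ref{main}.

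\section{Estimating the cover time}
\subsection{Small mixing time: Proof of Theorem \ref{th2}}
The bottleneck bound \cite[Section 7.2]{LPW} states that $T_{mix}\geq1/(4\Phi_*)$, where for the lazy walk $\Phi_*=\min_{0<d(S)\leq m}e(S,\ol S)/(2d(S))$. As $\Phi_*\leq\Phi$, the hypothesis $T_{mix}=o(n\log n)$ gives $\Phi\gg1/(n\log n)$. So $C_G\approx t^*$ by Theorem \ref{th1}.

Now take the partition of Section \ref{partition}. The graph $G[V_i]$ has minimum degree at least $\theta n/2$ and conductance at least $k/n^2\gg1/(n\log n)$, so Theorem \ref{th1} applies to it. Each of its vertices has lost only $o(n)$ neighbours, so its stationary probabilities are $(1+o(1))\pi_v/\pi(V_i)$. Hence $C_i\approx\pi(V_i)t_{V_i}$. It remains to observe that
\begin{equation}\label{max}
\max_it_{V_i}\leq t^*\leq\max_it_{V_i}+\theta^{-1}n\log s.
\end{equation}
The first inequality is immediate from \eqref{tW}. For the second, at the time on the right each part contributes at most $1/s$ to $\sum_ve^{-\pi_vt}$, by \eqref{pi}.\qed

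\begin{Remark}\label{any}
Inequality \eqref{max} holds for every partition. In \cite[Section 5]{CFP}, $C_i$ is evaluated by applying the formula of Theorem \ref{th1} to the walk observed only on $V_i$. That walk has stationary distribution $\pi_v/\pi(V_i)$, so the value obtained is $\pi(V_i)t_{V_i}$. The estimate $\max_iC_i/\pi(V_i)$ of that paper is therefore also asymptotic to $t^*$.
\end{Remark}

\subsection{Arbitrary mixing time: Proof of Theorem \ref{th3}}
Take the partition of Section \ref{partition}. For each $i$, choose a vertex $r_i\in V_i$ and an integer $N_i=\pi_{r_i}t_{V_i}+O(1)$. Let $\sigma^{(i)}$ be the time of the $(N_i+1)$st visit to $r_i$, where a start at $r_i$ counts as a visit. Our estimate is
\[
\widehat C=\max_{x\in V}\E_x\max_i\sigma^{(i)}.
\]

Fix $x$ and $i$, and let $\rho$ be the first time that the walk is in $V_i$. Visits made before reaching $r_i$ can only help to cover $V_i$. So the strong Markov property at the first visit to $r_i$, with Lemma \ref{main}, gives
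\[
\E_x(\tau_{V_i}-\sigma^{(i)})_+=o(n\log n).
\]
The strong Markov property at $\rho$, with Lemma \ref{main} and \eqref{parts}, gives
\begin{align*}
\E_x\tau_{V_i}&\geq\E_x\rho+\min_{y\in V_i}\E_y\tau_{V_i}=\E_x\rho+t_{V_i}+o(n\log n),\\
\E_x\sigma^{(i)}&\leq\E_x\rho+\kappa(V_i)+N_i/\pi_{r_i}=\E_x\rho+t_{V_i}+o(n\log n).
\end{align*}
Since $|z|=2z_+-z$, these three estimates show that $\E_x|\tau_{V_i}-\sigma^{(i)}|=o(n\log n)$. As $\tau_V=\max_i\tau_{V_i}$, we obtain
\[
\Big|C_x-\E_x\max_i\sigma^{(i)}\Big|\leq\sum_{i=1}^s\E_x|\tau_{V_i}-\sigma^{(i)}|=o(n\log n).
\]
Also $C_x\geq\E_x\tau_{V_1}=\Omega(n\log n)$, by the lower bound on $\E_x\tau_{V_i}$ above and \eqref{size}. Hence $C_G\approx\widehat C$.

It remains to compute $\widehat C$. The sum $\sum_{v\in V_i}e^{-Nd_v/d_{r_i}}$ equals $1$ at $N=\pi_{r_i}t_{V_i}=O(\log n)$, and it falls by a factor of at least $e^\theta$ when $N$ grows by one. Evaluating it to constant accuracy at $N=1,2,\ldots$ therefore yields a suitable $N_i$.

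Now return to discrete time, which does not change $\widehat C$. Record the position of the walk and its number of visits to each $r_i$, capped at $N_i+1$. This is a Markov chain with at most $n\prod_i(N_i+2)=n(\log n)^{O(1)}$ states. The quantities $\E_x\max_i\sigma^{(i)}$ are its expected hitting times of the set where all the counters are full. They solve a nonsingular linear system whose coefficients are rationals of $O(\log n)$ bits, and Gaussian elimination finds them in deterministic polynomial time.\qed

\begin{thebibliography}{99}
\bibitem{Agh} R. Aghazadeh, How hard is it to compute cover time?, arXiv:2610.38998 (2026).

\bibitem{AKLLR} R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lov\'asz and C. Rackoff, Random walks, universal traversal sequences, and the complexity of maze problems, {\em Proc. 20th FOCS} (1979) 218--223.

\bibitem{ANS} N. Alon, A. Nachmias and M. Shalev, The diameter of the uniform spanning tree of dense graphs, arXiv:2009.09656 (2020).

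\bibitem{BFKM} T. Bohman, A. Frieze, M. Krivelevich and R. Martin, Adding random edges to dense graphs, {\em Random Structures and Algorithms} 24 (2004) 105--117.

\bibitem{CGPV} F. Comets, C. Gallesco, S. Popov and M. Vachkovskaia, On large deviations for the cover time of two-dimensional torus, arXiv:1306.5266 (2013).

\bibitem{CFP} C. Cooper, A. Frieze and W. Pegden, On the cover time of dense graphs, arXiv:1810.04772 (2018).

\bibitem{DLP} J. Ding, J. R. Lee and Y. Peres, Cover times, blanket times, and majorizing measures, {\em Annals of Mathematics} 175 (2012) 1409--1471.

\bibitem{DK} Q. Dubroff and J. Kahn, Linear cover time is exponentially unlikely, arXiv:2109.01237 (2021).

\bibitem{EPPT} P. Erd\H{o}s, J. Pach, R. Pollack and Z. Tuza, Radius, diameter, and minimum degree, {\em Journal of Combinatorial Theory B} 47 (1989) 73--79.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, {\em Markov Processes: Characterization and Convergence}, Wiley, 1986.

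\bibitem{Feige} U. Feige, A tight lower bound on the cover time for random walks on graphs, {\em Random Structures and Algorithms} 6 (1995) 433--438.

\bibitem{KKLV} J. Kahn, J. H. Kim, L. Lov\'asz and V. H. Vu, The cover time, the blanket time, and the Matthews bound, {\em Proc. 41st FOCS} (2000) 467--475.

\bibitem{LPW} D. A. Levin and Y. Peres, with contributions by E. L. Wilmer, {\em Markov Chains and Mixing Times}, second edition, American Mathematical Society, 2017.

\bibitem{MQS} F. Manzo, M. Quattropani and E. Scoppola, A probabilistic proof of Cooper and Frieze's ``First Visit Time Lemma'', arXiv:2101.10748 (2021).

\bibitem{Matt} P. Matthews, Covering problems for Markov chains, {\em Annals of Probability} 16 (1988) 1215--1228.

\bibitem{PT} S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, {\em Journal of the European Mathematical Society} 17 (2015) 2545--2593.
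\end{thebibliography}
\end{document}
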